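\documentclass{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathcal{A}}
\newcommand\Ac{\mathcal{A}^c_{n-1}(\emptyset)}
\newcommand\tr{\operatorname{tr}}
\newcommand\BrJ{\operatorname{Br}(\bar J_{2n}(n+1))}
\newcommand\eps{\varepsilon}

\title{On the Magnus expansion of Brunnian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro and Meilhan showed that, on Brunnian links with $n+1$ components, a Goussarov--Vassiliev invariant of degree $2n$ is a quadratic function of the Milnor link-homotopy invariants. We derive this theorem directly from the definitions, using Newton's interpolation formula in place of claspers or the Kontsevich integral. We then recover their description of the Brunnian part of the Goussarov--Vassiliev filtration by connected trivalent diagrams.
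\end{abstract}

\maketitle

\section{Introduction}

Let $\Z\mathcal L(m)$ be the free abelian group on the isotopy classes of ordered, oriented links with $m$ components in $S^3$. A singular link defines an element of this group, each double point standing for a positive crossing minus a negative one. The singular links with $d$ double points span the term $J_d(m)$ of the Goussarov--Vassiliev filtration; see Bar-Natan \cite{BN}. An \emph{invariant of degree $d$} is a homomorphism from $\Z\mathcal L(m)$ to an abelian group which kills $J_{d+1}(m)$.

A link is \emph{Brunnian} when all its proper sublinks are trivial. Throughout, $n\ge2$, and $U$ is the unlink with $n+1$ components. Habiro \cite{Hb} showed that $L-U\in J_{2n}(n+1)$ for every Brunnian link $L$ with $n+1$ components. Habiro and Meilhan determined what invariants of degree $2n$ can detect, in terms of Milnor's link-homotopy invariants \cite{M}
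\[
\bar\mu_\sigma(L)=\bar\mu_{\sigma(1),\dots,\sigma(n-1),n,n+1}(L)\in\Z,\qquad \sigma\in S_{n-1}.
\]

\begin{theorem}[Habiro--Meilhan {\cite[Theorem 1.1]{HM2}}]\label{main}
For each invariant $f\colon\Z\mathcal L(n+1)\to\Z$ of degree $2n$, there is a symmetric integer matrix $(f_{\sigma,\sigma'})_{\sigma,\sigma'\in S_{n-1}}$ with even diagonal entries such that
\[
f(L)-f(U)=\frac12\sum_{\sigma,\sigma'\in S_{n-1}}f_{\sigma,\sigma'}\,\bar\mu_\sigma(L)\,\bar\mu_{\sigma'}(L)
\]
for all Brunnian links $L$ with $n+1$ components.
\end{theorem}

We know of two earlier proofs. The first \cite{HM1} uses clasper calculus. The second \cite{HM2} is shorter. It starts from the fact, proved with claspers in \cite{Hb}, that $L$ is the closure of a Brunnian string link. It then uses the Kontsevich integral, its grouplike property, the Habegger--Masbaum theorem \cite{HaMa}, the Le--Murakami cabling formula and the wheels formula for the unknot.

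The aim of this note is to give a proof which needs none of these results. It occupies Section \ref{sec:proof}. The last component of $L$ is a word $w$ in the free group of the other $n$ components. We insert twists wherever it passes through one of them, so that $f$ becomes a polynomial in the numbers of twists. Newton's formula for this polynomial says that $f(L)-f(U)$ is the weight system of $f$ evaluated on the Magnus expansion of $w$. A logarithmic derivative then replaces this expansion by half the square of its leading term, whose coefficients are the Milnor invariants.

Section \ref{sec:br} is not needed for Theorem \ref{main}. There we apply the same formula to reprove the second result of \cite{HM2}, on the subgroup of $J_{2n}(n+1)/J_{2n+1}(n+1)$ generated by Brunnian links.

\begin{remark}
The argument works with coefficients in any abelian group, and it yields Habiro's theorem for links in $S^3$ along the way; see Remark \ref{rem:coeff}.
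\end{remark}

\begin{remark}
The separate ingredients have a history. Polynomiality under twisting is due to Dean \cite{D} and Trapp \cite{T}; see Eisermann \cite{E} for several twist regions. Alternating sums over sublinks underlie the $n$--triviality of Brunnian links; see Taniyama \cite{Ta}, Stanford \cite{S}, and Przytycki and Taniyama \cite{PT}. For the Magnus expansion as a universal finite type invariant of free groups, see Lin \cite{L} and Mostovoy and Willerton \cite{MW}. The additivity of the trace of a logarithm is classical; compare Pajitnov \cite{P}. The idea of discarding components that carry a single vertex, so that only half a square survives, comes from \cite{HM2}, where it is applied to the Kontsevich integral. Our contribution is to carry it out on the links themselves, in Proposition \ref{prop}.
\end{remark}

\section{Proof of Theorem \ref{main} using the Magnus expansion}\label{sec:proof}

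\subsection{Cyclic words and chord diagrams}

Let $R=\Z\langle\langle X_1,\dots,X_n\rangle\rangle$ be the ring of power series in noncommuting variables. Call a monomial \emph{double} if it contains each of the $n$ variables exactly twice. Let $C$ be the free abelian group on the double monomials up to cyclic rotation. Define $\tr\colon R\to C$ by keeping the double monomials of a series and discarding the others. Then $\tr(ab)=\tr(ba)$.

A generator $X_{i_1}\cdots X_{i_{2n}}$ of $C$ determines a chord diagram on $n+1$ oriented circles: it has $2n$ chords, which leave the last circle in this cyclic order and end on the circles $i_1,\dots,i_{2n}$. There is no ambiguity, since two points on a circle have only one cyclic order. An invariant $f$ of degree $2n$, with values in an abelian group $A$, takes the same value on all singular links with this chord diagram, because they differ by isotopies and crossing changes. These values define the \emph{weight system} $W_f\colon C\to A$.

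\subsection{The word of a Brunnian link}

Let $L=L_1\cup\dots\cup L_n\cup K$ be Brunnian. Choose disjoint oriented disks bounded by $L_1,\dots,L_n$ and transverse to $K$. Number their intersection points with $K$ by $p=1,\dots,N$ along $K$. Say that the point $p$ lies on the disk of $L_{i(p)}$ and has sign $\eps_p$, and set $P_i=\{p: i(p)=i\}$. The group of the unlink $L_1\cup\dots\cup L_n$ is free on meridians $x_1,\dots,x_n$, and $K$ represents
\[
w=x_{i(1)}^{\eps_1}\cdots x_{i(N)}^{\eps_N}.
\]
Let $M$ be the Magnus expansion, the homomorphism given by $M(x_i)=1+X_i$.

Since $L\setminus L_i$ is trivial, $w$ becomes $1$ on setting $x_i=1$. Hence every monomial of $M(w)-1$ contains every variable, and
\begin{equation}\label{lambda}
M(w)=1+\lambda+(\text{terms of degree}>n),
\end{equation}
where the monomials of $\lambda$ contain each variable exactly once. By definition, $\bar\mu_\sigma(L)$ is the coefficient of $X_{\sigma(1)}\cdots X_{\sigma(n-1)}X_n$ in $\lambda$.

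\begin{proposition}\label{prop}
If $f$ has degree $2n$, then $f(L)-f(U)=W_f(\tr M(w))$.
\end{proposition}

\begin{proof}
By flattening the disks, draw each $L_i$ as a thin oval around parallel strands of $K$, one for each $p\in P_i$. One side of the oval passes over all these strands, the other passes under them, and $L_i$ has no further crossings. Both crossings with the strand $p$ have sign $\eps_p$.

Let $s$ be the positive generator of the braid group on two strands. For $k\in\Z^N$, form a link $L(k)$ as follows: for each $p$, replace the crossing $s^{\eps_p}$ at which the oval passes under the strand $p$ by the braid $s^{2k_p-\eps_p}$; see Figure \ref{fig}. Thus $L(\eps)=L$. Write $e_p$ for the standard basis vectors of $\Z^N$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.8]
\draw (0,0)--(7,0) arc(-90:90:.6);
\draw (0,1.2) arc(90:270:.6);
\foreach \x in {1,3.5,6}{\draw (\x,-.9)--(\x,1.9);}
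\draw[white,line width=5pt] (.2,1.2)--(6.8,1.2);
\draw (0,1.2)--(7,1.2);
\foreach \x in {1,6}{\node[draw,fill=white,minimum size=5mm] at (\x,0) {};}
\node[draw,fill=white] at (3.5,0) {\small $s^{2k_p-\eps_p}$};
\node at (8.1,.6) {$L_i$};
\node at (3.5,2.2) {$p$};
\end{tikzpicture}
\caption{The link $L(k)$ near $L_i$. Each box replaces one crossing.}\label{fig}
\end{figure}

If $k_p=0$, the oval passes over the strand $p$ at both crossings. This has two consequences.
\begin{itemize}
\item[(a)] If $k$ vanishes on $P_i$, the $i$th component of $L(k)$ is a split unknot.
\item[(b)] If $k$ vanishes on $P_i$, the isotopy class of $L(k+e_p)$ is the same for all $p\in P_i$.
\end{itemize}
To see (b), shrink the oval over the other strands towards the strand $p$. Its crossings with that strand form the clasp $s^{\eps_p}s^{2-\eps_p}=s^2$. So it is a positive meridian of $K$, and a meridian can be slid along $K$.

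Set $F(k)=f(L(k))$ and $\Delta_pF(k)=F(k+e_p)-F(k)$. Since $s^2-1=s(s-s^{-1})$, for any multi-index $\alpha\in\Z_{\ge0}^N$ the difference $\Delta^\alpha F(k)$ is the value of $f$ on a singular link with $\alpha_p$ double points in the $p$th box. It therefore vanishes when $|\alpha|>2n$. Expanding $F(k)=\bigl(\prod_p(1+\Delta_p)^{k_p}F\bigr)(0)$ gives Newton's formula, valid for all $k\in\Z^N$:
\begin{equation}\label{newton}
F(k)=\sum_{|\alpha|\le2n}\binom k\alpha c_\alpha,\qquad
\binom k\alpha=\prod_p\binom{k_p}{\alpha_p},\quad c_\alpha=\Delta^\alpha F(0).
\end{equation}
We sort the terms of $F(\eps)$ by the numbers $d_i=\sum_{p\in P_i}\alpha_p$ of double points on the ovals.

\smallskip
\emph{Terms with some $d_i=0$.}
For $I\subset\{1,\dots,n\}$, let $\eps^I$ agree with $\eps$ on the sets $P_i$ with $i\in I$ and vanish elsewhere. Then $F(\eps^I)$ is the sum of those terms of $F(\eps)$ which have $d_i=0$ for all $i\notin I$. If $I$ is a proper subset, then $L(\eps^I)=U$ by (a) and the Brunnian property. By inclusion--exclusion,
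\begin{equation}\label{ie}
f(L)-f(U)=\sum_I(-1)^{n-|I|}F(\eps^I)=\sum_{d_1,\dots,d_n\ge1}\binom\eps\alpha c_\alpha .
\end{equation}

\emph{Terms with some $d_i=1$.}
Fix $(d_1,\dots,d_n)$ with $d_i=1$. The corresponding multi-indices are $\beta+e_p$, where $\beta$ vanishes on $P_i$ and $p$ runs freely through $P_i$. By (b), $c_{\beta+e_p}$ does not depend on $p$. So for each $\beta$ these terms add up to a multiple of $\sum_{p\in P_i}\eps_p=\operatorname{lk}(L_i,K)$. This is zero, since $n\ge2$ and $L$ is Brunnian.

\smallskip
\emph{The remaining terms.}
Now all $d_i\ge2$, and $|\alpha|\le2n$ forces $d_1=\dots=d_n=2$. These are exactly the $\alpha$ for which $X^\alpha=X_{i(1)}^{\alpha_1}\cdots X_{i(N)}^{\alpha_N}$ is a double monomial. Reading the double points along $K$ shows that $c_\alpha=W_f(\tr X^\alpha)$. Since
\[
M(w)=(1+X_{i(1)})^{\eps_1}\cdots(1+X_{i(N)})^{\eps_N}=\sum_\alpha\binom\eps\alpha X^\alpha ,
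\]
the right-hand side of \eqref{ie} is $W_f(\tr M(w))$.
\end{proof}

\subsection{Reduction to the leading term}

\begin{lemma}\label{square}
We have $2\tr M(w)=\tr(\lambda^2)$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivation of $R$ which multiplies each monomial by its degree in $X_1$. For a unit $g\in R$ set $\phi(g)=\tr(g^{-1}\partial g)$. Then
\[
\phi(gh)=\tr(h^{-1}g^{-1}(\partial g)h)+\tr(h^{-1}\partial h)=\phi(g)+\phi(h).
\]
Also $\phi(1+X_i)=0$, since a double monomial involves $n\ge2$ variables. Hence $\phi(M(w))=0$. Write $M(w)=1+u$. The series $u$ starts with $\lambda$ in degree $n$, and $\tr$ sees only degree $2n$, so
\[
0=\tr\bigl((1-u+u^2-\cdots)\partial u\bigr)=\tr(\partial u)-\tr(\lambda\,\partial\lambda)=2\tr u-\tr(\lambda^2).\qedhere
\]
\end{proof}

For $\sigma\in S_{n-1}$, set $b_\sigma=[X_{\sigma(1)},[X_{\sigma(2)},\dots,[X_{\sigma(n-1)},X_n]\cdots]]$, where $[a,c]=ac-ca$. The next lemma goes back to Milnor \cite{M}; we include the proof.

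\begin{lemma}\label{lie}
We have $\lambda=\sum_\sigma\bar\mu_\sigma(L)\,b_\sigma$.
\end{lemma}

\begin{proof}
Work modulo the monomials with a repeated variable, so that $M(w)=1+\lambda$. Let $V$ be the span of the brackets $[X_{i_1},\dots,[X_{i_r},X_n]\cdots]$ with $r\ge0$. For $v,v'\in V$ we have
\[
vv'=0,\qquad (1+X_i)^{\pm1}\,v\,(1+X_i)^{\mp1}=v\pm[X_i,v].
\]
Thus $1+V$ is a group which contains $M(x_n)$ and is normalized by every $M(x_i)$. As $w$ lies in the normal closure of $x_n$, we get $\lambda\in V$. Being of degree $n$, $\lambda$ is a combination of the $b_\sigma$. The only monomial of $b_\sigma$ ending in $X_n$ is $X_{\sigma(1)}\cdots X_{\sigma(n-1)}X_n$, and this identifies the coefficients.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Set $f_{\sigma,\sigma'}=W_f(\tr(b_\sigma b_{\sigma'}))$. These integers do not depend on $L$, and they are symmetric in $\sigma,\sigma'$. By Proposition \ref{prop} and Lemmas \ref{square} and \ref{lie},
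\[
2\bigl(f(L)-f(U)\bigr)=W_f(\tr(\lambda^2))=\sum_{\sigma,\sigma'}f_{\sigma,\sigma'}\,\bar\mu_\sigma(L)\,\bar\mu_{\sigma'}(L).
\]
Finally, $f_{\sigma,\sigma}$ is even, because $b_\sigma$ is a bracket and
\begin{equation}\label{even}
\tr([a,c]^2)=2\tr(acac-aacc)=2\tr([a,c]\,ac).
\end{equation}
This completes the proof. \qed

\begin{remark}\label{rem:coeff}
The group $C$ is torsion-free, so for $f$ with values in any abelian group we have shown that
\begin{equation}\label{general}
f(L)-f(U)=W_f\bigl(\tfrac12\tr(\lambda^2)\bigr).
\end{equation}
If $f$ has degree $2n-1$, then $W_f=0$. Taking for $f$ the projection modulo $J_{2n}(n+1)$, we obtain $L-U\in J_{2n}(n+1)$.
\end{remark}

\section{The Brunnian part of $\bar J_{2n}(n+1)$}\label{sec:br}

Set $\bar J_{2n}(n+1)=J_{2n}(n+1)/J_{2n+1}(n+1)$. Following \cite{HM2}, let $\BrJ$ be the subgroup generated by the classes $[L-U]$ with $L$ Brunnian. In this section we compute it from \eqref{general}.

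\subsection{Diagrams and the circle-insertion map}

We use the standard calculus of diagrams \cite{BN}. Let $\A$ be the abelian group of chord diagrams with $2n$ chords on $n+1$ ordered, oriented circles, modulo the 4T relation and the FI relation, which kills isolated chords. Unitrivalent diagrams on these circles define elements of $\A$ through the STU relation, and they satisfy the AS and IHX relations. Replacing chords by double points gives a homomorphism $\xi\colon\A\to\bar J_{2n}(n+1)$. By Kontsevich's theorem \cite{K,BN}, $\xi\otimes\Q$ is an isomorphism.

Let $\Ac$ be the abelian group of connected vertex-oriented trivalent graphs with $2n-2$ vertices, modulo AS and IHX. To \emph{insert a circle} in an edge is to cut the edge and attach both ends to the circle. To \emph{insert a bubble} is to replace a segment of the edge by a bigon, with the cyclic order (outer edge, first side, second side) at both new vertices.

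A circle or bubble next to a trivalent vertex $v$ can be moved to either of the other edges at $v$. Indeed, for a circle, STU turns all three diagrams into the same difference of two circles with three legs. For a bubble, IHX and AS turn all three into the same multiple $\pm2$ of the diagram with $v$ blown up into a triangle. Consequently:
\begin{itemize}
\item[($*$)] in a connected graph with a trivalent vertex, the positions and the order of inserted circles and bubbles are immaterial.
\end{itemize}
In particular, inserting $n+1$ circles defines the homomorphism $g_n\colon\Ac\to\A$ of \cite{HM2}. Set $h_n=\xi g_n$.

\subsection{Pairs of trees}

Let $T\subset R$ be the span of the $b_\sigma$. For $a,a'\in T$, let $\langle a,a'\rangle$ and $q(a)$ be the images in $\A$ of $\tr(aa')$ and $\frac12\tr(a^2)$. The latter lies in $C$ by \eqref{even}. We have
\begin{equation}\label{polar}
q(a\pm a')=q(a)+q(a')\pm\langle a,a'\rangle .
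\end{equation}
By STU, an iterated bracket corresponds to a rooted tree with its root on the last circle and its leaves on the other circles. Thus
\begin{equation}\label{glue}
\langle b_\sigma,b_{\sigma'}\rangle=g_n(\Gamma_{\sigma,\sigma'}),
\end{equation}
where $\Gamma_{\sigma,\sigma'}$ is made by gluing the trees of $b_\sigma$ and $b_{\sigma'}$ along their roots and their equally labelled leaves. This graph, and hence $f_{\sigma,\sigma'}$, depends only on $\sigma^{-1}\sigma'$.

The following lemma is obtained in \cite{HM2} by adapting the proof of a theorem of Chmutov and Duzhin \cite{CD}. We give a direct sorting argument in the same spirit.

\begin{lemma}\label{span}
The graphs $\Gamma_{\sigma,\sigma'}$ generate $\Ac$.
\end{lemma}

\begin{proof}
A generator of $\Ac$ has first Betti number $n$. Cut $n$ edges so as to leave a tree. By AS and IHX, this tree is an integer combination of combs whose two ends are the halves of the last cut edge. After regluing, each comb becomes a cycle with $n-1$ chords. Record it as a word of length $2n-2$ in which each of the letters $1,\dots,n-1$ occurs twice, orienting all vertices alike along the cycle. For distinct letters $i,j$ and words $u,v,v'$, IHX and AS give the 4T relation
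\[
u\,j\,i\,v\,i\,v'=u\,i\,j\,v\,i\,v'-u\,i\,v\,j\,i\,v'+u\,i\,v\,i\,j\,v'.
\]
In all three terms on the right, the first $i$ has moved one place to the left and $u$ is unchanged. Suppose that the first $r<n-1$ letters of a word are distinct, and choose a letter $i$ not among them. Repeated use of the relation brings $i$ to position $r+1$. By induction we reach words whose first $n-1$ letters are distinct, and these are the graphs $\pm\Gamma_{\sigma,\sigma'}$.
\end{proof}

\begin{lemma}\label{half}
If $n\ge3$, then each $q(b_\sigma)$ lies in the image of $g_n$.
\end{lemma}

\begin{proof}
Let $b=[a,c]\in T$ be an iterated bracket in which each variable occurs once. By \eqref{even}, $q(b)$ is the image of $\tr([a,c]\,ac)$. This is a tripod on the last circle, modified on two legs: one carries two copies of the tree of $a$ joined through circles at their leaves, and the other carries the same figure for $c$. Working outwards from the leaves, ($*$) turns each doubled tree into a string of circles and bubbles, with one bubble for each bracket. So $q(b)$ is the tripod with $n$ circles and $n-2$ bubbles inserted. By ($*$), this element $y$ does not depend on $b$.

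Now let $d=[X_3,\dots,[X_{n-1},X_n]\cdots]$, with $d=X_3$ if $n=3$. Take $b=[X_1,[X_2,d]]$ and $b'=[X_2,[X_1,d]]$. Then $b-b'=[[X_1,X_2],d]$, so \eqref{polar} reads $y=2y-\langle b,b'\rangle$. Hence $y=\langle b,b'\rangle$, and \eqref{glue} applies.
\end{proof}

The proof of the next statement is that of \cite[Proposition 3.1]{HM2}, with the FI relation treated explicitly.

\begin{proposition}\label{inj}
The map $g_n\otimes\Q$ is injective.
\end{proposition}

\begin{proof}
Let $\A'$ be defined like $\A\otimes\Q$, but without FI, and let $g'\colon\Ac\otimes\Q\to\A'$ be circle insertion. Averaging over the orderings of the legs identifies $\A'$ with the space of unitrivalent graphs of degree $2n$ with legs colored $1,\dots,n+1$, modulo AS, IHX and the link relations \cite[Section 5.2]{BGRT}. A link relation is the sum of the ways of attaching a given free edge to a leg of a given color.

If such a graph has exactly two legs of each color, join them in pairs, and keep the result if it is connected. Send all other graphs to $0$. This kills the link relations, since a relation involving two legs has two terms which then cancel by AS. The resulting map is a left inverse of $g'$, so $g'$ is injective.

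The usual deframing map $\A\otimes\Q\to\A'$ sends a chord diagram $D$ to $\sum_S(-1)^{|S|}D_S$. Here $S$ runs over the sets of chords having both ends on one circle, and $D_S$ has each chord of $S$ replaced by an isolated chord on the same circle. It respects 4T and kills FI. It fixes the chord diagrams coming from $C$, so by \eqref{glue} and Lemma \ref{span} its composite with $g_n\otimes\Q$ is $g'$.
\end{proof}

\subsection{Structure of $\BrJ$}

\begin{theorem}[Habiro--Meilhan {\cite[Theorem 3.2]{HM2}}]
{\rm(1)} The image of $h_n$ is $\BrJ$ when $n\ge3$, and is a subgroup of index $2$ in it when $n=2$.

{\rm(2)} For all $n\ge2$, $h_n$ induces an isomorphism $\Ac\otimes\Q\cong\BrJ\otimes\Q$.
\end{theorem}

\begin{proof}
Formula \eqref{general}, applied to the projection modulo $J_{2n+1}(n+1)$, gives $[L-U]=\xi(q(\lambda))$. Every element $\sum m_\sigma b_\sigma$ of $T$ occurs as $\lambda$. Indeed, take the pure braid whose first $n$ strands are vertical and whose last strand traces
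\[
w=\prod_\sigma[x_{\sigma(1)},\dots,[x_{\sigma(n-1)},x_n]\cdots]^{m_\sigma},
\]
where the brackets are group commutators. Deleting any strand trivializes this braid, so its closure is Brunnian, and it has the required $\lambda$.

By \eqref{polar}, $\BrJ$ is therefore generated by the elements $\xi(q(b_\sigma))$ and $\xi(\langle b_\sigma,b_{\sigma'}\rangle)$. The latter generate the image of $h_n$, by \eqref{glue} and Lemma \ref{span}. As $2q(b_\sigma)=\langle b_\sigma,b_\sigma\rangle$, Proposition \ref{inj} and Kontsevich's theorem give (2).

For $n\ge3$, (1) follows from Lemma \ref{half}. For $n=2$, the Brunnian part is generated by $z=\xi(q([X_1,X_2]))$, and the image of $h_2$ by $2z$. The space $\A^c_1(\emptyset)\otimes\Q$ is one-dimensional, spanned by the theta graph. So $z$ has infinite order by (2), and the index is $2$.
\end{proof}

\end{document}
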